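\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hh}{\dot H^{1/2}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\WA}{\mathcal{A}}
\newcommand{\La}{\Lambda}

\begin{document}

\title[Polynomial decay bounds for the 3D cubic NLS]{Pointwise decay with polynomial bounds for the 3D cubic Schr\"odinger equation, down to the critical regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fan, Staffilani and Zhao proved that solutions of the defocusing cubic Schr\"odinger equation on $\R^3$ with data in $H^1\cap L^1$ decay like $|t|^{-3/2}$, with a constant that is exponential in the size of the data. We prove this decay for data in $\Hh\cap L^1$, with a constant that is linear in the $L^1$ norm and polynomial in the $L^\infty_t\Hh_x$ and $L^5_{t,x}$ norms of the solution. Together with the known global theory, this gives an unconditional polynomial bound for data in $H^s\cap L^1$, for every $s>\frac12$. We also show that a power of the size of the data must appear, and that the estimate is false for $s<\frac12$.
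\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and motivations}
Consider the defocusing cubic nonlinear Schr\"odinger equation (NLS) on $\R^3$,
\begin{equation}\label{nls}
iu_t+\Delta u=|u|^2u,\qquad u(0)=u_0 .
\end{equation}
Its scaling symmetry
\begin{equation}\label{scal}
u^\mu(t,x)=\mu u(\mu^2t,\mu x)
\end{equation}
preserves the $\Hh_x$ and $L^5_{t,x}$ norms. Free waves obey the dispersive estimate
\begin{equation}\label{disp}
\|e^{it\Delta}f\|_{L^\infty}\le |t|^{-3/2}\|f\|_{L^1}.
\end{equation}
We ask for which data the nonlinear solution satisfies
\begin{equation}\label{decay}
\|u(t)\|_{L^\infty}\le C(u_0)|t|^{-3/2},
\end{equation}
and how large $C(u_0)$ has to be.

The question goes back to Lin and Strauss \cite{LS}. Fan and Zhao \cite{FZ1,FZ2} proved \eqref{decay} with a constant depending only on $\|u_0\|_{H^4\cap L^1}$. Fan, Staffilani and Zhao \cite{FSZ} lowered the regularity and made the constant quantitative. Their main result \cite[Theorem 1.1]{FSZ} is
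\[
C(u_0)\le C\exp\big(C\|u_0\|_{H^1\cap L^1}^\beta\big).
\]
They obtained a polynomial bound for $\limsup_{t\to\infty}t^{3/2}\|u(t)\|_{L^\infty}$, and for all times if also $xu_0\in L^2$. For $u_0\in H^s\cap L^1$ with $s>\frac12$ and $xu_0\in L^2$, their bound is again exponential.

Later work has concentrated on critical regularity. Fan, Killip, Visan and Zhao \cite{FKVZ} treated the mass-critical NLS, and Kowalski \cite{Kow} the energy-critical NLS. Kowalski observes that his methods do not reach the rate $|t|^{-1-s_c}$ for data in the critical space $\dot H^{s_c}$. For \eqref{nls} this is exactly the rate in \eqref{decay}. The closest result to ours is due to Sun \cite{Sun}. He proved \eqref{decay} for $\Hh$-bounded solutions with data in $\dot B^{1/2}_{2,1}\cap L^1$, with
\[
C(u_0)=C\big(\|u\|_{L^5_{t,x}},\|u_0\|_{\dot B^{1/2}_{2,1}}\big)\|u_0\|_{L^1},
\]
and left open the case of the critical Sobolev space.

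The global theory has advanced as well. Su and Zhao \cite{SZ} proved global well-posedness and scattering for \eqref{nls} in $H^s$, $s>\frac12$. They remark that \eqref{decay} follows for $u_0\in H^s\cap L^1$, with an unspecified $C(u_0)$. Chen, Shen, Su, Wu and Zhao \cite{CSSWZ} proved scattering for radial data in $\Hh$.

This paper makes three contributions. We replace the exponential by a polynomial, with no weight on the data. We reach the space $\Hh$ itself. Finally, we show that the polynomial growth and the threshold $s=\frac12$ are both necessary.

\subsection{Notations}
We write $A\lesssim B$ for $A\le CB$ with an absolute constant $C$; subscripts indicate further dependence. We put $F(u)=|u|^2u$, $\|f\|_p=\|f\|_{L^p(\R^3)}$, $L^p(I)=L^p_{t,x}(I\times\R^3)$, and
\[
E(f)=\tfrac12\|\nabla f\|_2^2+\tfrac14\|f\|_4^4 .
\]
A \emph{solution} is one given by the local theory in $\Hh$ (see \cite{Caz,KM}). It lies in $C_t\Hh_x\cap L^5_{t,x}$ on compact subintervals of its lifespan. It is \emph{smooth} if it is continuous with values in $H^\infty=\bigcap_kH^k$.

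Fix a smooth radial $0\le\varphi\le1$, equal to $1$ on $|\xi|\le1$ and supported in $|\xi|\le 2$. For $\mu>0$, let $P_{\le\mu}$ have symbol $\varphi(\xi/\mu)$, and let $P_{>\mu}=1-P_{\le\mu}$. For $N\in2^{\mathbb Z}$, let $P_N=P_{\le N}-P_{\le N/2}$.

\subsection{The statement of main results}
We measure decay by
\[
\|f\|_{\DD}=\sup_{t\ne0}|t|^{3/2}\|e^{it\Delta}f\|_\infty\le\|f\|_1 ,
\]
and the size of a solution on an interval $I$ by the scale-invariant quantity
\[
\La(u;I)=1+\|u\|_{L^\infty_t\Hh_x(I)}+\|u\|_{L^5(I)} .
\]

\begin{thm}\label{thm1}
There are absolute constants $C,\beta$ with the following property. Let $u$ solve \eqref{nls} on an interval $I\ni0$, with $u_0\in\Hh$, $\|u_0\|_\DD<\infty$ and $\La(u;I)<\infty$. Then
\begin{equation}\label{mainD}
\sup_{t\in I}\|e^{-it\Delta}u(t)\|_\DD\le C\La(u;I)^\beta\|u_0\|_\DD .
\end{equation}
In particular, if $u_0\in\Hh\cap L^1$, then
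\begin{equation}\label{main}
\|u(t)\|_\infty\le C\La(u;I)^\beta\,|t|^{-3/2}\|u_0\|_1,\qquad t\in I\setminus\{0\}.
\end{equation}
\end{thm}

Above the critical regularity, no assumption on the solution is needed.

\begin{thm}\label{thm2}
Let $\frac12<s\le1$. There are constants $C_s,\beta_s$ such that for every $u_0\in H^s\cap L^1$ the global solution of \eqref{nls} satisfies
\[
\|u(t)\|_\infty\le C_s(1+\|u_0\|_{H^s})^{\beta_s}\,|t|^{-3/2}\|u_0\|_1,\qquad t\ne0 .
\]
\end{thm}

Theorem \ref{thm2} contains the three deterministic theorems of \cite{FSZ}. For $s=1$ it uses only the classical global theory. For $s<1$ it uses estimates from \cite{SZ}. At $s=\frac12$ we obtain the following.

\begin{cor}\label{cor}
Let $u_0\in\Hh\cap L^1$. In each of the following cases the solution is global and satisfies $\|u(t)\|_\infty\le C_*|t|^{-3/2}\|u_0\|_1$ for $t\neq 0$.
\begin{enumerate}
\item[(a)] $\|u(t)\|_{\Hh}\le A$ throughout the lifespan. Here $C_*=C(A)$.
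\item[(b)] $u_0$ is radial. Here $C_*=C(\|u_0\|_{\Hh})$.
\item[(c)] $xu_0\in L^2$. Here $C_*$ may depend on the profile of $u_0$.
\end{enumerate}
\end{cor}

Our last result gives the lower bounds.

\begin{thm}\label{thm3}
\begin{enumerate}
\item[(a)] For every sufficiently large $A$ there are a Schwartz function $u_0\ne0$ and a time $t>0$ such that $\|u_0\|_{H^1}+\La(u;[0,t])\le A$ and
\[
\|u(t)\|_\infty\ge A^{1/16}\,t^{-3/2}\|u_0\|_1 .
\]
\item[(b)] There are solutions $u_n$ with Schwartz data and times $t_n\downarrow0$ such that $u_n(0)\to0$ in $H^s\cap L^1$ for every $s<\frac12$, while $t_n^{3/2}\|u_n(t_n)\|_\infty\to\infty$.
\end{enumerate}
\end{thm}

\begin{rem}
We do not prove that $\La$ is finite on the whole lifespan for every $u_0\in\Hh\cap L^1$, which was conjectured by Shen and Wu \cite{SW}. This finiteness is however necessary for \eqref{decay}. Indeed, \eqref{decay} and mass conservation give $\|u(t)\|_5^5\lesssim_{u_0}|t|^{-9/2}$, so the $L^5_{t,x}$ norm is finite. Thus a solution with data in $\Hh\cap L^1$ satisfies \eqref{decay} if and only if its $L^5_{t,x}$ norm is finite.
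\end{rem}

\subsection{A technical remark}
The difficult part of the Duhamel integral for $u(t)$ comes from times $\sigma$ close to $t$. In \cite{FSZ} it is handled by Gronwall's inequality, which produces the exponential. We show instead that $u$ is small in $L^5_{t,x}$ on a window around $t$ that is only polynomially short. For this we write $u$ as a finite energy part plus a rough part that is small in $L^5_{t,x}$, and run Bourgain's high--low method \cite{B1,B2}. Because the energy is conserved, the errors on successive intervals add rather than multiply.

Inside the window we compare frequencies with $|t-\sigma|^{-1/2}$. If two factors of $|u|^2u$ have high frequency, we use \eqref{disp}. If two have low frequency, we regard their product as a potential and use an inequality of Journ\'e, Soffer and Sogge \cite{JSS}. Both cases need only square summability in frequency, so no Besov norm appears. The second case requires bounds on the free evolution of $u(\sigma)$, which is why we prove \eqref{mainD} and not just \eqref{main}.

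\subsection{Structure of the paper}
Section \ref{s2} collects known results and a trilinear estimate. Section \ref{s3} proves Theorem \ref{thm1}. Section \ref{s4} deduces Theorem \ref{thm2} and Corollary \ref{cor}. Section \ref{s5} proves Theorem \ref{thm3}, and Section \ref{s6} records some consequences.

\section{Preliminaries}\label{s2}

We use the Strichartz estimates \cite{KT} for the admissible pairs, $\frac2q+\frac3r=\frac32$ with $2\le q\le\infty$. We also use the bilinear estimate (\cite{B1}, \cite[Theorem 4.18]{KV})
\begin{equation}\label{bil0}
\|e^{it\Delta}P_Nf\cdot e^{it\Delta}P_Mg\|_{L^2_{t,x}}\lesssim MN^{-1/2}\|P_Nf\|_2\|P_Mg\|_2,\qquad M\le N .
\end{equation}
The following facts are standard; see \cite{Caz,KM,Tao}, and \cite{CKSTT} for (d).

\begin{prop}\label{known}
\begin{enumerate}
\item[(a)] Data in $H^1$ give global solutions of \eqref{nls}, with conserved mass and energy. The classes $H^\infty$ and Schwartz are preserved.
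\item[(b)] Let $u$ be a solution on a compact interval $I\ni0$, and let $u_n(0)\to u(0)$ in $\Hh$. Then the solutions $u_n$ converge to $u$ in $L^\infty_t\Hh_x(I)\cap L^5(I)$.
\item[(c)] For $\frac12\le s\le1$ there is $\eta_s>0$ such that $\|u\|_{L^5(I)}\le\eta_s$ implies
\[
\||\nabla|^su\|_{L^q_tL^r_x(I)}\lesssim_s\|u(t_0)\|_{\dot H^s}
\]
for all admissible $(q,r)$ and $t_0\in I$. A solution with finite $L^5_{t,x}$ norm on its lifespan is global, has $\La(u;\R)<\infty$, and scatters in $\Hh$.
\item[(d)] Schwartz solutions satisfy $\|u\|_{L^4(I)}^4\lesssim\|u_0\|_2^2\|u\|^2_{L^\infty_t\Hh_x(I)}$.
\end{enumerate}
\end{prop}

Let $\|V\|_\WA=(2\pi)^{-3/2}\|\widehat V\|_1$ be the Wiener algebra norm, where the Fourier transform is unitary. This norm is submultiplicative and invariant under conjugation. The Galilean identity
\[
e^{i\tau\Delta}(e^{ix\cdot\xi}f)(x)=e^{ix\cdot\xi-i\tau|\xi|^2}(e^{i\tau\Delta}f)(x-2\tau\xi)
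\]
and Fourier inversion give the inequality from \cite{JSS},
\begin{equation}\label{jss}
\|e^{i\tau\Delta}(Vf)\|_\infty\le\|V\|_\WA\|e^{i\tau\Delta}f\|_\infty .
\end{equation}

\begin{lem}\label{mass}
If $f\in\Hh$, then $\|f\|_2\lesssim\|f\|_\DD^{1/4}\|f\|_{\Hh}^{3/4}$.
\end{lem}

\begin{proof}
For $\phi\in L^2$ the usual large time asymptotics give $(2t)^{3/2}|e^{it\Delta}\phi(2t\xi)|\to|\widehat\phi(\xi)|$ in $L^2_\xi$. Hence $\|\widehat\phi\|_\infty\lesssim\|\phi\|_\DD$. Take $\phi=P_Nf$, for which $\|\phi\|_\DD\lesssim\|f\|_\DD$. We get
\[
\|P_Nf\|_2\lesssim\min\big(N^{3/2}\|f\|_\DD,\ N^{-1/2}\|f\|_{\Hh}\big),
\]
and we sum over $N$.
\end{proof}

On a compact interval $I$, define
\begin{gather*}
[f]_N=\|P_Nf\|_{L^\infty_tL^2_x}+\|P_N(i\partial_t+\Delta)f\|_{L^1_tL^2_x},\\
\|f\|_{X^s}^2=\sum_NN^{2s}[f]_N^2,\qquad X=X^{1/2},\qquad
\|G\|_Y^2=\sum_NN\|P_NG\|_{L^1_tL^2_x}^2 .
\end{gather*}
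We use these norms only for functions in $C^1(I;H^\infty)$. For such functions they are finite and depend continuously on the endpoints of $I$.

By Duhamel's formula, $|P_Nf|$ is dominated pointwise by a superposition of moduli of free solutions, with total $L^2$ norm at most $[f]_N$. So the Strichartz and Bernstein inequalities and \eqref{bil0} give
\begin{align}
\|P_Nf\|_{L^q_tL^r_x}&\lesssim N^{\frac32-\frac2q-\frac3r}[f]_N&&(q\ge2,\ \tfrac2q+\tfrac3r\le\tfrac32),\label{str}\\
\|P_Nf\cdot P_Mg\|_{L^2_{t,x}}&\lesssim MN^{-1/2}[f]_N[g]_M&&(M\le N).\label{bil}
\end{align}
With the Littlewood--Paley inequality we obtain, for $t_0\in I$,
\begin{equation}\label{XY}
\|f\|_{L^\infty_t\Hh_x\cap L^5_{t,x}\cap L^4_tL^6_x}\lesssim\|f\|_X\lesssim\|f(t_0)\|_{\Hh}+\|(i\partial_t+\Delta)f\|_Y .
\end{equation}

The next lemma is a variant of familiar estimates; compare \cite{Dod,SW}.

\begin{lem}\label{tri}
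For $K>0$,
\begin{align}
\|f_1f_2f_3\|_Y&\lesssim\|f_1\|_{L^5_{t,x}}^{1/4}\|f_1\|_X^{3/4}\|f_2\|_X\|f_3\|_X\lesssim\prod_j\|f_j\|_X,\label{T1}\\
\|P_{>K}(f_1f_2f_3)\|_Y&\lesssim K^{-1/4}\|f_1\|_{X^{3/4}}\|f_2\|_X\|f_3\|_X .\label{T2}
\end{align}
Any of the factors on the left may be conjugated.
\end{lem}

\begin{proof}
Let $\Pi=\prod_jP_{N_j}f_j$ and $c_j=N_j^{1/2}[f_j]_{N_j}$. Let $H$ be the largest of the $N_j$ and $M$ the smallest. The Fourier support of $\Pi$ lies in $|\xi|\le6H$, so $\|\Pi\|_Y\lesssim H^{1/2}\|\Pi\|_{L^1_tL^2_x}$.

Apply \eqref{bil} to the highest and lowest frequency factors, and put the third in $L^2_tL^\infty_x$ by \eqref{str}. This gives
\begin{equation}\label{pi1}
\|\Pi\|_Y\lesssim(M/H)^{1/2}c_1c_2c_3 .
\end{equation}
Alternatively, put the first factor in $L^5_{t,x}$ and the other two in $L^{5/2}_tL^{20/3}_x$:
\begin{equation}\label{pi2}
\|\Pi\|_Y\lesssim H^{1/2}(N_2N_3)^{-1/4}\|f_1\|_{L^5_{t,x}}c_2c_3\le(H/M)^{1/2}\|f_1\|_{L^5_{t,x}}c_2c_3 .
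\end{equation}
The geometric mean of \eqref{pi1} and \eqref{pi2}, with weights $\frac34$ and $\frac14$, is
\[
\|\Pi\|_Y\lesssim\|f_1\|_{L^5_{t,x}}^{1/4}\|f_1\|_X^{3/4}\,(M/H)^{1/4}c_2c_3 .
\]
If $P_{>K}\Pi\ne0$, then $M/H\le6N_1/K$. So \eqref{pi1} also gives
\[
\|P_{>K}\Pi\|_Y\lesssim K^{-1/4}\|f_1\|_{X^{3/4}}\,(M/H)^{1/4}c_2c_3 .
\]
Write $d(a,b)=\min(a/b,b/a)$. Then $(M/H)^{1/4}\le d(N_1,N_2)^{1/8}d(N_2,N_3)^{1/8}$. Summing over $N_1$ and applying Schur's test in $N_2,N_3$ proves both estimates.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{s3}

Until the final limiting argument, $u$ is a smooth solution on a compact interval $I$, and
\begin{equation}\label{H}
\|u\|_{L^\infty_t\Hh_x(I)}+\|u\|_{L^5(I)}\le\La .
\end{equation}
We take $\La$ larger than a suitable absolute constant, so that implicit constants can be absorbed by a power of $\La$. The numerical exponents are chosen only for convenience.

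\subsection{Smallness on short intervals}

\begin{lem}\label{short}
Let $I'=[t_0,t_1]\subset I$ and $\|u\|_{L^5(I')}\le\eta\le\La^{-8}$. Then
\[
\|u\|_{X(I')}\lesssim\La,\qquad\|u-e^{i(t-t_0)\Delta}u(t_0)\|_{X(I')}\lesssim\eta^{1/4}\La^{11/4}.
\]
\end{lem}

\begin{proof}
On every interval $[t_0,t]\subset I'$, \eqref{XY} and \eqref{T1} give $\|u\|_X\lesssim\La+\La^{-2}\|u\|_X^{11/4}$. The first bound follows by continuity in $t$. The second is then another application of \eqref{T1}.
\end{proof}

Ordinary perturbation theory would give the next statement for perturbations that are exponentially small in $\La$. We need it for polynomially small ones.

\begin{prop}\label{hl}
Assume \eqref{H} with $I=[a,b]$. Let $\mathcal E>0$, and suppose that $u(a)=f+g$ with $f,g\in H^\infty$ and
\[
E(f)\le\mathcal E,\qquad\|g\|_{\Hh}\le2\La,\qquad\|e^{i(t-a)\Delta}g\|_{L^5(I)}\le\La^{-800}.
\]
Then $\|u\|_{L^5(I')}\le\La^{-25}$ for every interval $I'\subset I$ with $|I'|\le\La^{-130}\mathcal E^{-2}$.
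\end{prop}

\begin{proof}
The scaling \eqref{scal} multiplies the energy by $\mu$, so we may assume $\mathcal E=1$. Put
\[
v=e^{i(t-a)\Delta}g,\qquad\delta=\La^{-150},\qquad K=\La^{200}.
\]
Divide $I$ into $n\le\La^{46}$ intervals $I_j=[t_j,t_{j+1}]$, $0\le j<n$, with $\|u\|_{L^5(I_j)}\le\La^{-8}$. We construct inductively $f_j,g_j\in H^\infty$ such that
\begin{equation}\label{ind}
u(t_j)=f_j+g_j+v(t_j),\qquad E(f_j)\le1+j\La^{-46},\qquad\|g_j\|_{\Hh}\le j\La^{-46}\delta .
\end{equation}
We start with $f_0=f$ and $g_0=0$.

Suppose \eqref{ind} holds for some $j<n$. Let $z$ be the global smooth solution with $z(t_j)=f_j$, so that $E(z(t))=E(f_j)\le2$. On $I_j$ let $w=u-v-z$. Then
\[
(i\partial_t+\Delta)w=G:=F(u)-F(z),\qquad w(t_j)=g_j .
\]

\emph{Step 1: the size of $w$.} Substitute $z=u-v-w$ in $G$. Up to conjugations, each resulting cubic term contains a factor $v$, or equals $uuw$, or contains two factors $w$. We have $\|u\|_X+\|v\|_X\lesssim\La$ by Lemma \ref{short}. Apply \eqref{T1}, with $f_1=v$ in the first case and $f_1=u$ in the second. On any interval $[t_j,t]\subset I_j$ where $\|w\|_X\le1$, we obtain
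\[
\|G\|_Y\lesssim\La^{-197}+\La^{-1/4}\|w\|_X+\La\|w\|_X^2 .
\]
Since $\|w\|_X\lesssim\delta+\|G\|_Y$, a continuity argument yields
\begin{equation}\label{wsmall}
\|w\|_{X(I_j)}+\|G\|_{Y(I_j)}\lesssim\delta .
\end{equation}

\emph{Step 2: the regularity of $z$.} From now on all norms are taken on $I_j$. Since $z=u-v-w$, we have $\|z\|_X\lesssim\La$ and $\|z\|_{L^5_{t,x}}\lesssim\La^{-8}$. Proposition \ref{known}(c) gives $\|\nabla z\|_{L^2_tL^6_x}\lesssim1$. By Minkowski's inequality and \eqref{XY},
\[
\|z\|_{X^1}\lesssim\|\nabla f_j\|_2+\|\nabla F(z)\|_{L^1_tL^2_x}\lesssim1+\|\nabla z\|_{L^2_tL^6_x}\|z\|_{L^4_tL^6_x}^2\lesssim\La^2 .
\]
Interpolation gives $\|z\|_{X^{3/4}}\lesssim\La^{3/2}$.

\emph{Step 3: the high frequencies of $G$.} Now substitute $u=z+v+w$ in $G$. Each term contains $v$, or equals $zzw$, or contains two factors $w$. We use \eqref{T2} for $zzw$ and \eqref{T1} for the others:
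\begin{equation}\label{Ghigh}
\|P_{>K}G\|_Y\lesssim\La^{-197}+K^{-1/4}\La^{5/2}\delta+\La\delta^2\lesssim\La^{-47}\delta .
\end{equation}

\emph{Step 4: the new decomposition.} Let $h=-i\int_{I_j}e^{i(t_{j+1}-\sigma)\Delta}G(\sigma)\,d\sigma$, and set
\[
f_{j+1}=z(t_{j+1})+P_{\le K}h,\qquad g_{j+1}=e^{i(t_{j+1}-t_j)\Delta}g_j+P_{>K}h .
\]
Then $u(t_{j+1})=f_{j+1}+g_{j+1}+v(t_{j+1})$. By \eqref{Ghigh}, $\|P_{>K}h\|_{\Hh}\le\La^{-46}\delta$. By \eqref{wsmall} and the embedding $\dot H^{3/4}\subset L^4$,
\[
\|\nabla P_{\le K}h\|_2+\|P_{\le K}h\|_4\lesssim K^{1/2}\delta=\La^{-50}.
\]
Since $E(z(t_{j+1}))=E(f_j)\le2$, it follows that $E(f_{j+1})\le E(f_j)+\La^{-46}$. This proves \eqref{ind} for $j+1$.

We now have $u=z+v+w$ on all of $I$, with $z$ and $w$ defined piecewise. The energy bound controls $z(t)$ in $L^4\cap L^6$, so $\|z(t)\|_5\lesssim1$. Therefore
\[
\|u\|_{L^5(I')}\lesssim|I'|^{1/5}+\La^{-800}+n\delta\lesssim\La^{-26}.\qedhere
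\]
\end{proof}

To apply the proposition, we find an interval on which $u$ is nearly free and use \eqref{disp} for everything before it. This idea goes back at least to \cite{LS}.

\begin{lem}\label{window}
There is an absolute constant $m$ with the following property. Assume \eqref{H} with $I=[0,T]$, and suppose that
\begin{equation}\label{defB}
B:=\|u_0\|_\DD+\int_0^T\|u(\sigma)\|_3^3\,d\sigma\in(0,\infty).
\end{equation}
Let $0<3t/4\le T$. Then $\|u\|_{L^5(I')}\le\La^{-25}$ for every interval $I'\subset[3t/4,T]$ with $|I'|\le\La^{-2m}B^{-2}t^3$.
\end{lem}

\begin{proof}
Divide $[t/2,3t/4]$ into $n=\lceil\La^{20000}\rceil$ intervals of length $\ell=t/(4n)$. On one of them, say $[a-\ell,a]$, the $L^5_{t,x}$ norm of $u$ is at most $\La n^{-1/5}\le\La^{-3999}$. Let
\[
V(\sigma)=e^{i(\sigma-a+\ell)\Delta}u(a-\ell)=e^{i\sigma\Delta}u_0-i\int_0^{a-\ell}e^{i(\sigma-\sigma')\Delta}F(u(\sigma'))\,d\sigma' .
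\]
Lemma \ref{short} gives $\|u(a)-V(a)\|_{\Hh}\lesssim\La^{-997}$. By \eqref{disp}, $\|V(\sigma)\|_\infty\le\ell^{-3/2}B$ for all $\sigma\ge a$.

Set $\mu=\La^{3000}\ell^{-3/2}B$, $f=P_{\le\mu}V(a)$ and $g=u(a)-f$. Then $\|f\|_{\Hh}\le\La$, $\|g\|_{\Hh}\le2\La$ and $E(f)\lesssim\La^4\mu$. By the Strichartz estimate, on $[a,T]$ we have
\[
\|P_{>\mu}V\|_{L^5_{t,x}}\le\|P_{>\mu}V\|_{L^{10/3}_{t,x}}^{2/3}\|P_{>\mu}V\|_{L^\infty_{t,x}}^{1/3}
\lesssim(\La\mu^{-1/2})^{2/3}(\La^{-3000}\mu)^{1/3}\le\La^{-999}.
\]
Since $g=P_{>\mu}V(a)+(u(a)-V(a))$, we get $\|e^{i(\sigma-a)\Delta}g\|_{L^5([a,T])}\le\La^{-800}$. So Proposition \ref{hl} applies on $[a,T]\supset[3t/4,T]$, with
\[
\mathcal E=\La^5\mu\le\La^{33006}Bt^{-3/2}.
\]
The lemma follows with $m=33071$.
\end{proof}

\subsection{The Duhamel integral near its singularity}

\begin{lem}\label{near}
Assume \eqref{H}. Let $W\subset I$ be a compact interval with $\|u\|_{L^5(W)}\le\La^{-25}$. Let $t\in\R$ and $\lambda>0$, and suppose that
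\[
\|u(\sigma)\|_\infty\le\lambda,\qquad\|e^{\pm i(t-\sigma)\Delta}u(\sigma)\|_\infty\le\lambda\qquad\text{for all }\sigma\in W .
\]
Then
\[
\int_W\|e^{i(t-\sigma)\Delta}F(u(\sigma))\|_\infty\,d\sigma\lesssim\La^{-1}\lambda .
\]
\end{lem}

\begin{proof}
Let $c_N=N^{1/2}\|P_Nu\|_{L^\infty_tL^2_x(W)}$. By Lemma \ref{short}, $\sum_Nc_N^2\lesssim\La^2$. Define
\[
\omega(\mu)=\sum_N\min(N/\mu,\mu/N)^{1/2}c_N .
\]
The Cauchy--Schwarz inequality gives $\int_0^\infty\omega(\mu)^2\,\frac{d\mu}\mu\lesssim\La^2$. It also gives, for $\sigma\in W$,
\begin{equation}\label{om}
\|P_{\le\mu}u(\sigma)\|_\WA\lesssim\sum_{N\le4\mu}Nc_N\lesssim\mu\,\omega(\mu),\qquad
\|\widehat{u(\sigma)}\|_{L^2(|\xi|\ge\mu)}\lesssim\mu^{-1/2}\omega(\mu).
\end{equation}
Write $\tau=t-\sigma$ and $\kappa=|\tau|^{-1/2}$. By a change of variables,
\begin{equation}\label{omint}
\int_W\omega(\theta\kappa)^2\,\frac{d\sigma}{|\tau|}\lesssim\La^2\qquad\text{uniformly in }\theta>0 .
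\end{equation}

Let $R=\La^3$. At each time $\sigma\ne t$, split $u=u_1+u_2+u_3$, where
\[
u_1=P_{\le\kappa/R}u,\qquad u_3=P_{>R^3\kappa}u,\qquad p:=u_1+u_2=P_{\le R^3\kappa}u .
\]
The projections are uniformly bounded on $L^\infty$ and commute with the free flow. Hence $\|u_j\|_\infty\lesssim\lambda$ and $\|e^{\pm i\tau\Delta}u_j\|_\infty\lesssim\lambda$. Since $e^{i\tau\Delta}\bar f=\overline{e^{-i\tau\Delta}f}$, the same bounds hold for $\bar u_j$, and we suppress conjugations.

Every cubic term of $F(u)-F(p)$ has the form $u_3u_ju_k$. We treat these terms in two cases, and then $F(p)$.

\emph{Case 1: $j=k=1$.} By \eqref{jss} and \eqref{om},
\[
\|e^{i\tau\Delta}(u_3u_1u_1)\|_\infty\lesssim\lambda\|u_1\|_\WA^2\lesssim\lambda R^{-2}|\tau|^{-1}\omega(\kappa/R)^2 .
\]

\emph{Case 2: one of $j,k$, say $j$, is at least $2$.} Then $\widehat{u_j}$ is supported in $|\xi|\ge\kappa/R$. By \eqref{disp} and \eqref{om},
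\[
\|e^{i\tau\Delta}(u_3u_ju_k)\|_\infty\lesssim\lambda|\tau|^{-3/2}\|u_3\|_2\|u_j\|_2\lesssim\lambda R^{-1}|\tau|^{-1}\omega(R^3\kappa)\,\omega(\kappa/R).
\]
By \eqref{omint}, Cases 1 and 2 contribute $O(\lambda R^{-1}\La^2)=O(\La^{-1}\lambda)$ to the integral.

\emph{The term $F(p)$.} We have $F(p)=P_{\le\mu}F(p)$ with $\mu=6R^3\kappa$. By scaling, the $L^1$ norm of the kernel of $e^{i\tau\Delta}P_{\le\mu}$ is
\[
\lesssim\|e^{-i\tau\mu^2|\xi|^2}\varphi(\xi)\|_{H^2_\xi}\lesssim(1+|\tau|\mu^2)^2\lesssim R^{12}.
\]
Thus $\|e^{i\tau\Delta}F(p)\|_\infty\lesssim R^{12}\|p\|_\infty^3$. Bernstein's inequality gives
\[
\|p\|_\infty\lesssim\min\big(\lambda,\ R^{9/5}|\tau|^{-3/10}\|u(\sigma)\|_5\big).
\]
Put $\eta=\La^{-25}$ and $\tau_0=R^4\eta^2\lambda^{-2}$. Use the first bound for $|\tau|\le\tau_0$. For $|\tau|>\tau_0$, use the second bound and H\"older's inequality. Then
\[
\int_W\|p\|_\infty^3\,d\sigma\lesssim\lambda^3\tau_0+R^{27/5}\eta^3\Big(\int_{\tau_0}^\infty\tau^{-9/4}d\tau\Big)^{2/5}\lesssim R^4\eta^2\lambda .
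\]
So $F(p)$ contributes $O(R^{16}\eta^2\lambda)=O(\La^{-2}\lambda)$.
\end{proof}

\subsection{Concluding the proof of Theorem \ref{thm1}}
By time reversal and exhaustion it suffices to treat $I=[0,T]$. Suppose first that $u$ is smooth and nonzero, and that \eqref{H} holds. The scaling \eqref{scal} multiplies $\|\cdot\|_\DD$ by $\mu^{-2}$, so we may assume $\|u_0\|_\DD=1$. Let
\[
D=\sup_{t'\in[0,T]}\|e^{-it'\Delta}u(t')\|_\DD\ge1 .
\]
For $t'\in[0,T]$ and $t\ne0$, Duhamel's formula gives
\begin{equation}\label{duh}
\|e^{i(t-t')\Delta}u(t')\|_\infty\le|t|^{-3/2}+\int_0^T\|e^{i(t-\sigma)\Delta}F(u(\sigma))\|_\infty\,d\sigma .
\end{equation}
This shows that $D<\infty$: use \eqref{disp} when $|t|\ge2T$, and $H^2\subset L^\infty$ when $|t|<2T$.

We first bound the quantity $B$ of \eqref{defB}, by an optimization as in \cite{FKVZ,Sun}. Lemma \ref{mass} and mass conservation give $\|u(\sigma)\|_2^2\lesssim\La^{3/2}$. We also have $\|u\|_3\lesssim\La$ and $\|u\|_3^3\le\|u\|_2^2\|u\|_\infty$. Hence
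\begin{equation}\label{Bbd}
B\lesssim1+\int_0^\infty\min\big(\La^3,\ \La^{3/2}D\sigma^{-3/2}\big)\,d\sigma\lesssim\La^2D^{2/3}.
\end{equation}

Fix $t\ne0$, and set
\[
\rho=\min\big(\tfrac14|t|,\ \tfrac12\La^{-2m}B^{-2}|t|^3\big),\qquad W=[0,T]\cap[t-\rho,t+\rho].
\]
By \eqref{disp}, the part of the integral in \eqref{duh} outside $W$ is at most
\[
\int_{[0,T]\setminus W}|t-\sigma|^{-3/2}\|u(\sigma)\|_3^3\,d\sigma\lesssim\min\big(\rho^{-3/2}B,\ \rho^{-1/2}\La^3\big)\lesssim\La^{m+3}B|t|^{-3/2}.
\]
In the last step we use the first entry of the minimum if $\rho=|t|/4$, and the second otherwise.

If $W$ is nonempty, then $t>0$ and $W\subset[3t/4,T]$. Lemma \ref{window} then gives $\|u\|_{L^5(W)}\le\La^{-25}$. For $\sigma\in W$, the functions $u(\sigma)$ and $e^{\pm i(t-\sigma)\Delta}u(\sigma)$ are the free evolution of $e^{-i\sigma\Delta}u(\sigma)$ at the times $\sigma$, $t$ and $2\sigma-t$. All three times are at least $t/2$. So Lemma \ref{near} applies with $\lambda=D(t/2)^{-3/2}$.

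Insert these bounds into \eqref{duh}, multiply by $|t|^{3/2}$, and take the supremum over $t$ and $t'$. With \eqref{Bbd}, we arrive at
\[
D\le1+C\La^{m+5}D^{2/3}+C\La^{-1}D .
\]
Since $\La$ is large and $1\le D<\infty$, we conclude that $D\lesssim\La^{3m+15}$. This is \eqref{mainD} for smooth solutions.

In general, $u_0\in L^2$ by Lemma \ref{mass}. The data $P_{\le n}u_0$ therefore lie in $H^\infty$. They converge to $u_0$ in $\Hh$ and satisfy $\|P_{\le n}u_0\|_\DD\lesssim\|u_0\|_\DD$. Let $u_n$ be the corresponding smooth solutions. By Proposition \ref{known}(b), $\La(u_n;[0,T])\to\La(u;[0,T])$, and $e^{i(t-t')\Delta}u_n(t')\to e^{i(t-t')\Delta}u(t')$ in $L^3$ for fixed $t,t'$. Uniform $L^\infty$ bounds pass to limits in $L^3$, so \eqref{mainD} holds for $u$. \qed

\section{Proof of Theorem \ref{thm2} and Corollary \ref{cor}}\label{s4}

\subsection{Proof of Theorem \ref{thm2}}
In this subsection constants may depend on $s$.

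\begin{lem}\label{L5}
Let $\frac12<s\le1$ and $M_1\ge2$. If $u$ is a Schwartz solution with $\sup_t\|u(t)\|_{H^s}\le M_1$, then $\La(u;\R)\lesssim M_1^{C_s}$.
\end{lem}

\begin{proof}
Let $p=10/(3-2s)>5$, and define $\theta\in(0,1)$ by $\frac15=\frac\theta4+\frac{1-\theta}p$. Suppose $J$ is an interval with $\|u\|_{L^5(J)}=\eta_s$. Proposition \ref{known}(c) and Sobolev embedding give $\|u\|_{L^p(J)}\lesssim M_1$. By H\"older's inequality, $\|u\|_{L^4(J)}\gtrsim M_1^{-(1-\theta)/\theta}$. But $\|u\|_{L^4(\R)}\lesssim M_1$ by Proposition \ref{known}(d). So there are at most $O(M_1^{4/\theta})$ disjoint intervals of this kind.
\end{proof}

For $s<1$, \cite[Theorem 1.1]{SZ} gives global existence and a uniform $H^s$ bound, without stating how that bound depends on the data. We read off the dependence from three estimates of Su and Zhao, which are collected in \cite[Section 1.4]{SZ} and proved in Sections 2--5 there. Let $I_N$ be their smoothing operator, whose symbol is comparable to $\min(1,(N/|\xi|)^{1-s})$.

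\begin{prop}[Su--Zhao]\label{SZ}
Let $\frac12<s<1$. There are constants $N_s,C_s\ge1$ and $0<c_s<1$ with the following property. Let $N\ge N_s$ be dyadic, let $\nu\ge2$, and put $\ell=\log(\nu N)$. Let $u$ be a Schwartz solution on a compact interval $J$, with $\sup_JE(I_Nu)\le1$ and $\|u(t)\|_2\le\nu$. Then there is a nonincreasing function $\mathcal B:[1,\infty)\to[1,\infty)$, their long-time bilinear constant, such that
\begin{gather}
\mathcal B(R)\le C_s\nu^{12}\qquad(R\ge1),\label{sz1}\\
\mathcal B(R)\le C_s+C_s\ell^3R^{-1}\mathcal B(c_sR)\qquad(N^{1/2}\le R\le N),\label{sz2}\\
\int_J\Big|\frac d{dt}E(I_Nu(t))\Big|\,dt\le C_s\ell^3N^{-1}\mathcal B(c_sN).\label{sz3}
\end{gather}
\end{prop}

The next proof is the closing argument of \cite{SZ}, with the size of the data tracked.

\begin{lem}\label{Hs}
For $\frac12<s\le1$, Schwartz solutions satisfy
\[
\sup_t\|u(t)\|_{H^s}\lesssim(1+\|u_0\|_{H^s})^{C_s}.
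\]
\end{lem}

\begin{proof}
For $s=1$ this follows from the conservation laws. Let $s<1$. Choose a dyadic $N\ge\|u_0\|_{H^s}$, large in terms of $s$, with $N\lesssim1+\|u_0\|_{H^s}$. Let $k=4/(s-\frac12)$ and $\mu=N^{-k}$, and let $u^\mu$ be as in \eqref{scal}. Then
\[
\|\nabla I_Nu^\mu(0)\|_2\lesssim N^{1-s}\mu^{s-1/2}N\le N^{-2},\qquad\|I_Nu^\mu(0)\|_{\Hh}\lesssim N .
\]
Since $\|f\|_4^4\lesssim\|f\|_{\Hh}^2\|\nabla f\|_2^2$, we get $E(I_Nu^\mu(0))\le\frac12$. Also $\|u^\mu\|_2\le\mu^{-1/2}N\le\nu:=N^k$, so that $\ell\lesssim\log N$.

Let $J\ni0$ be a compact interval on which $E(I_Nu^\mu)\le1$. The coefficient $C_s\ell^3R^{-1}$ in \eqref{sz2} is at most $N^{-1/4}$. Starting from $R=c_sN$, we can apply \eqref{sz2} at least $c\log N$ times, with $c=c(s)>0$. Together with \eqref{sz1}, this gives
\[
\mathcal B(c_sN)\le2C_s+C_sN^{12k-\frac c4\log N}\lesssim1 .
\]
By \eqref{sz3}, $E(I_Nu^\mu)\le\frac34$ on $J$. By continuity, $E(I_Nu^\mu(t))\le1$ for all $t$. Hence $\|u^\mu(t)\|_{H^s}\lesssim N^k$, and undoing the scaling gives $\|u(t)\|_{H^s}\lesssim N^{k+4}$.
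\end{proof}

For Schwartz data, Theorem \ref{thm2} follows from Lemmas \ref{L5} and \ref{Hs} and Theorem \ref{thm1}. For general $u_0\in H^s\cap L^1$, the solution is global by Proposition \ref{known}(a) or \cite[Theorem 1.1]{SZ}. We approximate $u_0$ by Schwartz functions in $H^s\cap L^1$ and pass to the limit with Proposition \ref{known}(b). \qed

\subsection{Proof of Corollary \ref{cor}}
It suffices to show that $u$ is global and to bound $\La(u;\R)$. In case (a), Kenig and Merle \cite{KM} prove that $u$ is global and $\|u\|_{L^5(\R)}\le C(A)$. In case (b), it is proved in \cite{CSSWZ} that $u$ is global and $\La(u;\R)\le C(\|u_0\|_{\Hh})$.

In case (c) we use the pseudoconformal law, as in \cite{FSZ}. For Schwartz solutions it gives
\[
\|u(t)\|_6\lesssim|t|^{-1}\|(x+2it\nabla)u(t)\|_2\le|t|^{-1}\|xu_0\|_2 .
\]
By Proposition \ref{known}(b), the resulting $L^6$ bound extends to our solution. So $u\in L^4_tL^6_x$ on its lifespan, away from $t=0$. The fractional Leibniz rule gives
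\[
\||\nabla|^{1/2}F(u)\|_{L^1_tL^2_x}\lesssim\|u\|_{L^4_tL^6_x}^2\||\nabla|^{1/2}u\|_{L^2_tL^6_x}.
\]
Split the lifespan into a compact neighbourhood of $0$ and finitely many intervals on which the $L^4_tL^6_x$ norm is small. The Strichartz estimates then show that the $L^5_{t,x}$ norm is finite, and Proposition \ref{known}(c) applies. \qed

\section{Proof of Theorem \ref{thm3}}\label{s5}

As is usual in ill-posedness arguments, we arrange for the first Picard correction to be large and for the remainder to be smaller. We use three Gaussian waves whose resonant interaction creates a fourth wave of larger amplitude.

\subsection{The free waves}
For $w\ge1$, let
\[
g_w(t,y)=(1+it/w)^{-1/2}\exp\Big(-\frac{y^2}{4(w+it)}\Big).
\]
This solves the free equation on $\R$. Direct computation gives
\begin{equation}\label{gauss}
\begin{gathered}
\|g_w(t)\|_{L^\infty}+w^{1/2}\|\partial_yg_w(t)\|_{L^\infty}\lesssim(1+t^2/w^2)^{-1/4},\\
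\|g_w(t)\|_{L^2}+w^{1/2}\|\partial_yg_w(t)\|_{L^2}\lesssim w^{1/4},\qquad\|g_w(t)\|_{L^1}\lesssim(w^2+t^2)^{1/4}.
\end{gathered}
\end{equation}
Let $T$ be large. Define free solutions on $\R^3$ by
\begin{align*}
U_1&=g_1\otimes g_{T^2}\otimes g_T,&U_2&=T^{-1/2}g_{T^2}\otimes g_{T^2}\otimes g_T,\\
U_3&=g_{T^2}\otimes g_1\otimes g_T,&\Psi&=g_1\otimes g_1\otimes g_T .
\end{align*}
Write $\Gamma f=(f,\partial_1f,\partial_2f,T^{1/2}\partial_3f)$, and put $S=e^T$. By \eqref{gauss}, for $j=1,2,3$,
\begin{equation}\label{Uj}
\|\Gamma U_j\|_{L^\infty_tL^2_x}\lesssim T^{3/4},\qquad\|\Gamma U_j\|_{L^2_tL^\infty_x}^2\lesssim\log T,\qquad\|U_j(-S)\|_1\lesssim S^{3/2}.
\end{equation}
Also $\|\Psi(t)\|_2\lesssim T^{1/4}$ and $\|\Psi(0)\|_1\lesssim T^{1/2}$.

The waves are chosen so that $U_1U_3=T^{1/2}U_2\Psi$. Hence
\[
U_1\overline{U_2}U_3\overline\Psi=T^{-1/2}|U_1U_3|^2\ge0 .
\]
For $|t|\le T$ we have $\int|g_1g_{T^2}|^2dy\gtrsim1$, by restricting to $|y|\le(1+t^2)^{1/2}$. For the same times $\int|g_T|^4dy\gtrsim T^{1/2}$. Therefore
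\begin{equation}\label{res}
\mathcal I:=\int_{-S}^0\int_{\R^3}U_1\overline{U_2}U_3\overline\Psi\,dx\,dt\gtrsim T .
\end{equation}

\subsection{The nonlinear solution}
Let $a=T^{-7/30}$. For $\theta\in[0,2\pi]^3$, put $U=a\sum_je^{i\theta_j}U_j$. Let $u$ be the global solution with $u(-S)=U(-S)$, and let $r=u-U$. On $[-S,0]$ we use the norm
\[
\|r\|_Z=\|\Gamma r\|_{L^\infty_tL^2_x}+\|\Gamma r\|_{L^2_tL^6_x}.
\]
Rescaling $x_3$ in the embedding $W^{1,6}\subset L^\infty$ gives $\|r\|_{L^2_tL^\infty_x}\lesssim T^{-1/12}\|r\|_Z$. By \eqref{Uj},
\[
\|\Gamma F(U)\|_{L^1_tL^2_x}\lesssim Q:=a^3T^{3/4}\log T .
\]
Each term of $\Gamma(F(u)-F(U))$ contains a factor $r$. We put one such factor in $L^\infty_tL^2_x$, choosing the differentiated one if there is one. The other two factors go in $L^2_tL^\infty_x$. This gives
\[
\|\Gamma(F(u)-F(U))\|_{L^1_tL^2_x}\lesssim\big(a^2\log T+T^{-1/6}\|r\|_Z^2\big)\|r\|_Z .
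\]
Note that $T^{-1/6}Q^2=T^{-1/15}\log^2T$. The Strichartz estimate and a continuity argument now give, uniformly in $\theta$,
\begin{equation}\label{err}
\|r\|_Z\lesssim Q,\qquad\|F(u)-F(U)\|_{L^1_tL^2_x}\lesssim QT^{-1/15}\log^2T .
\end{equation}

Pair Duhamel's formula with $\Psi$ in $L^2_x$. By \eqref{err},
\[
\langle u(0),\Psi(0)\rangle=\Big[\langle U(0),\Psi(0)\rangle-i\int_{-S}^0\langle F(U),\Psi\rangle\,dt\Big]+O\big(a^3T^{14/15}\log^3T\big).
\]
The bracket is a trigonometric polynomial in $\theta$, and its coefficient of $e^{i(\theta_1-\theta_2+\theta_3)}$ is $-2ia^3\mathcal I$. So we can fix $\theta$ for which the bracket has modulus at least $2a^3\mathcal I$. By \eqref{res} and \eqref{Uj},
\begin{equation}\label{lower}
\|u(0)\|_\infty\ge\frac{|\langle u(0),\Psi(0)\rangle|}{\|\Psi(0)\|_1}\gtrsim a^3T^{1/2}=aT^{1/30},\qquad\|u(-S)\|_1\lesssim aS^{3/2}.
\end{equation}

\subsection{Concluding the proof of Theorem \ref{thm3}}
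Let $\tilde u(t)=u(t-S)$. By \eqref{Uj} and \eqref{err}, on $[0,S]$ we have
\[
\|\tilde u\|_{L^\infty_tH^1_x}\lesssim aT^{3/4}=T^{31/60},\qquad\|\tilde u\|_{L^2_tL^\infty_x}\lesssim1 .
\]
Since $\|\tilde u\|_{L^5_{t,x}}^5\le\|\tilde u\|_{L^2_tL^\infty_x}^2\|\tilde u\|_{L^\infty_tL^3_x}^3$, it follows that
\[
\|\tilde u(0)\|_{H^1}+\La(\tilde u;[0,S])\le C_0T^{31/60}
\]
with an absolute constant $C_0$. On the other hand, \eqref{lower} says that
\[
\|\tilde u(S)\|_\infty\gtrsim T^{1/30}S^{-3/2}\|\tilde u(0)\|_1 .
\]
Given $A$, choose $T$ with $C_0T^{31/60}=A$. Then $T^{1/30}\gtrsim A^{2/31}$, and (a) follows because $\frac2{31}>\frac1{16}$.

For (b), rescale $\tilde u$ by \eqref{scal} with $\mu^2=aS^{3/2}T^{1/60}$. Note that $\mu$ grows exponentially in $T$. For $0\le s<\frac12$ we have
\[
\|\tilde u^\mu(0)\|_1=\mu^{-2}\|\tilde u(0)\|_1\lesssim T^{-1/60},\qquad\|\tilde u^\mu(0)\|_{H^s}\lesssim\mu^{s-1/2}T^{31/60}.
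\]
Both tend to zero as $T\to\infty$, and so does $t_*=S/\mu^2$. Finally,
\[
t_*^{3/2}\|\tilde u^\mu(t_*)\|_\infty=\mu^{-2}S^{3/2}\|\tilde u(S)\|_\infty\gtrsim T^{1/60}\to\infty .
\]
This proves (b). \qed

\section{Further remarks}\label{s6}

Let $u_0\in\Hh\cap L^1$ and $\La=\La(u;\R)<\infty$, and let $u^\pm=\lim_{t\to\pm\infty}e^{-it\Delta}u(t)$.

\medskip
1. \emph{The scattering states.} Passing to the limit in \eqref{mainD} gives $\|u^\pm\|_\DD\lesssim\La^\beta\|u_0\|_1$. So the free waves $e^{it\Delta}u^\pm$ decay at the full rate, whether or not $u^\pm\in L^1$. By the proof of Lemma \ref{mass}, the Fourier transforms of $u^\pm$ are bounded.

\medskip
2. \emph{The scattering rate.} Integrating $\|F(u)\|_{\Hh}\lesssim\|u\|_\infty^2\|u\|_{\Hh}$ and using \eqref{main}, we get
\[
\|u(t)-e^{it\Delta}u^+\|_{\Hh}\lesssim\La^{2\beta+1}\|u_0\|_1^2\,t^{-2},\qquad t>0 .
\]
This is the rate found in \cite{FSZ} for data in $H^1\cap L^1$, now with a polynomial constant and at critical regularity.

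\medskip
3. \emph{The exponent.} Our proof gives a value of $\beta$ of about $10^5$ in Theorem \ref{thm1}, and Theorem \ref{thm3} shows that $\beta\ge\frac1{16}$ is necessary. We have not determined the optimal exponent.

\end{document}
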